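\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Aut}[1]{\mathrm{Aut}(#1)}
\newcommand{\vt}{\mathbin{\overline{\otimes}}}

\begin{document}
\title{An Explicit Trivialisation of Locally Trivial W$^*$-Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Evington and Pennig that a locally trivial W$^*$-bundle with fibre the hyperfinite II$_1$ factor $\RR$, over an arbitrary compact Hausdorff space, is trivial. The trivialisation is a finite product built from local charts, a partition of unity and a contraction of $\Aut{\RR}$ through group homomorphisms. The contraction is constructed from matrix units, by a method of Dadarlat and Pennig. No theory of fibre bundles is used.
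\end{abstract}
\maketitle

\section{Introduction}

Ozawa's W$^*$-bundles \cite[Section 5]{Oz13} describe families of tracial von Neumann algebras that vary $2$-norm continuously over a compact Hausdorff space $X$. When all fibres are copies of the hyperfinite II$_1$ factor $\RR$, one would like to know whether the bundle is the trivial one, $C_\sigma(X,\RR)$. For separable bundles, Ozawa characterised triviality by a central sequence condition and verified it for finite-dimensional $X$ \cite[Theorem 15 and Corollary 16]{Oz13}. Triviality criteria in terms of projections have recently played a part in work on the Toms--Winter conjecture \cite{EHSSTW}.

Evington and Pennig showed that local triviality suffices, with no assumption of separability, metrisability or finite dimension \cite[Theorem 4.10]{EP16}. They topologise the union of the fibres, recover the W$^*$-bundle from the sections of this space, and pass to a principal $\Aut{\RR}$-bundle. The latter is trivial by the Popa--Takesaki theorem that $\Aut{\RR}$ is contractible \cite[Theorem 4]{PT93} and a section theorem of Dixmier and Douady \cite{DD63}. The contractibility was originally derived from a cross-section theorem, whose proof was completed in \cite{Oz24}. A more direct way to contract automorphism groups was found by Dadarlat and Pennig for strongly self-absorbing C$^*$-algebras \cite[Lemma 2.2 and Theorem 2.3]{DP16}, and Ozawa adapted it to von Neumann algebras \cite[Sections 2 and 3]{Oz24}. Substituting it for the Popa--Takesaki theorem shortens the proof, but leaves all of the bundle theory in place.

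We reprove the theorem of Evington and Pennig (Theorem~\ref{thm:main}) without that theory. The point is that every stage $h_t$ of the Dadarlat--Pennig contraction is a \emph{group homomorphism}. Given local trivialisations $\varphi_1,\dots,\varphi_n$ and a subordinate partition of unity with partial sums $s_1,\dots,s_n$, we show that
\[
 \chi=h_{s_1}(\varphi_1\varphi_2^{-1})\,h_{s_2}(\varphi_2\varphi_3^{-1})\cdots h_{s_{n-1}}(\varphi_{n-1}\varphi_n^{-1})\,\varphi_n
\]
is a global trivialisation. Its continuity follows from one telescoping identity. There is no total space, principal bundle, section theorem or induction over the cover, and the completeness axiom for W$^*$-bundles is never invoked. We also construct $h$ in full, so only textbook facts about II$_1$ factors are assumed.

No novelty is claimed for the contraction, which is that of \cite{DP16,Oz24}. The path of unitaries behind it is the standard one for AF algebras; see \cite[Lemma 2.4]{DP16}, where it is credited to Blackadar and to Herman and Rosenberg. Moving a homotopy parameter from $0$ to $1$ along a partition of unity is the classical way to prove homotopy invariance of bundles \cite[Chapter 4]{Hus94}. What we add is the closed formula for $\chi$, and the direct proof that it trivialises the W$^*$-bundle.

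Section~\ref{sec:bundles} recalls the definitions and restates local triviality in terms of charts. Section~\ref{sec:aut} constructs the contraction. In Section~\ref{sec:gluing}, we glue the charts and deduce the theorem.

\section{W$^*$-bundles and Charts}\label{sec:bundles}

We start with the definitions, which are those of \cite[Section 5]{Oz13} and \cite[Section 2]{EP16}. Throughout, $X$ is a compact Hausdorff space.

\begin{dfn}
A \emph{W$^*$-bundle} over $X$ consists of a unital C$^*$-algebra $\M$, a unital central copy of $C(X)$ in $\M$, and a faithful tracial conditional expectation $E\colon\M\to C(X)$, such that the unit ball of $\M$ is complete for the norm $a\mapsto\|E(a^*a)\|^{1/2}$. An \emph{isomorphism} of W$^*$-bundles is a $*$-isomorphism that matches up the central copies of $C(X)$ and intertwines the expectations.
\end{dfn}

For a von Neumann algebra $N$ with a faithful normal tracial state $\tau_N$, the \emph{trivial bundle} $C_\sigma(X,N)$ consists of the norm-bounded, $2$-norm continuous functions $b\colon X\to N$. Here $C(X)$ is the subalgebra of scalar functions and $E(b)=\tau_N\circ b$.

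The \emph{fibre} of $\M$ at $x$ is $\M_x=\M/I_x$, where $I_x=\{a\in\M: E(a^*a)(x)=0\}$. The class of $a$ in $\M_x$ is written $a(x)$, and $\M_x$ carries the trace $a(x)\mapsto E(a)(x)$. For $f\in C(X)$, this class is the scalar $f(x)$. The \emph{restriction} of $\M$ to a closed set $Y$ is $\M_Y=\M/\bigcap_{x\in Y}I_x$, with the copy of $C(Y)$ and the expectation induced from $\M$.

\begin{dfn}
The bundle $\M$ is \emph{locally trivial} if the closed sets $Y$ for which $\M_Y$ is isomorphic to some $C_\sigma(Y,N)$ have interiors covering $X$.
\end{dfn}

\begin{lem}\label{lem:chart}
Suppose that $\M_Y\cong C_\sigma(Y,N)$ and that the fibres of $\M$ are isomorphic to $\RR$. Then there are a surjective $*$-homomorphism $\pi\colon\M\to C_\sigma(Y,\RR)$ and trace-preserving isomorphisms $\varphi(x)\colon\M_x\to\RR$, for $x\in Y$, with
\[
 \pi(a)(x)=\varphi(x)(a(x)) \qquad (a\in\M,\ x\in Y).
\]
\end{lem}

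\begin{proof}
After reparametrising $C_\sigma(Y,N)$ by a homeomorphism of $Y$, we may assume that the given isomorphism is the identity on $C(Y)$. Composing it with the quotient map gives a surjection $\pi\colon\M\to C_\sigma(Y,N)$ with $\tau_N(\pi(a)(x))=E(a)(x)$. So $a\mapsto\pi(a)(x)$ maps $\M$ onto $N$ with kernel $I_x$, and induces a trace-preserving isomorphism $\varphi(x)\colon\M_x\to N$. In particular, we may take $N=\RR$.
\end{proof}

We call $(Y,\pi,\varphi)$ a \emph{chart}.

\section{The Automorphism Group of $\RR$}\label{sec:aut}

The aim of this section is to contract $\Aut{\RR}$ through group homomorphisms. We realise $\RR$ as the tracial closure of the union of the algebras $A_m=M_2(\C)^{\otimes m}$, with $A_0=\C$, and denote its unique trace by $\tau$. Interleaving the tensor factors shows that $\RR\cong\RR\vt\RR$.

Give $\Aut{\RR}$ the topology of pointwise $2$-norm convergence. Automorphisms are $2$-norm isometries, so $\Aut{\RR}$ is a topological group and $(\alpha,b)\mapsto\alpha(b)$ is jointly continuous for the $2$-norm on $\RR$. The action $(\alpha,z)\mapsto(\alpha\otimes\id)(z)$ on $\RR\vt\RR$ is also jointly continuous, since it is isometric and the elementary tensors span a $2$-norm dense subspace.

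\begin{lem}\label{lem:path}
There is a pointwise $2$-norm continuous path of trace-preserving $*$-homomorphisms $\theta_t\colon\RR\to\RR\vt\RR$, $t\in[0,1]$, such that $\theta_0(b)=1\otimes b$, $\theta_1(b)=b\otimes1$, and $\theta_t$ is an isomorphism for $0<t<1$.
\end{lem}

\begin{proof}
Fix an isomorphism $\rho_0\colon\RR\to\RR\vt\RR$, and let $\iota$ be either $b\mapsto 1\otimes b$ or $b\mapsto b\otimes 1$. We extend $\rho_0$ to a continuous path of isomorphisms $(\rho_r)_{r\geq0}$ with $\rho_r=\iota$ on $A_m$ whenever $r\geq m$.

Suppose the path has been defined on $[0,m]$, and let $(e_{pq})$ be matrix units for $A_{m+1}$. The projections $\rho_m(e_{11})$ and $\iota(e_{11})$ have equal trace, so they are of the form $v^*v$ and $vv^*$ respectively. The unitary $u=\sum_p\iota(e_{p1})\,v\,\rho_m(e_{1p})$ satisfies $\Ad(u)\circ\rho_m=\iota$ on $A_{m+1}$. As $\rho_m=\iota$ on $A_m$, it commutes with $\iota(A_m)$. By Borel functional calculus, $u=e^{iy}$ with $y$ self-adjoint and commuting with $\iota(A_m)$. Setting $\rho_{m+r}=\Ad(e^{iry})\circ\rho_m$ for $0\leq r\leq1$ completes the step.

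All these maps are $2$-norm isometries and $\bigcup_mA_m$ is $2$-norm dense, so $\rho_r\to\iota$ pointwise as $r\to\infty$. Join the paths for the two choices of $\iota$ at $\rho_0$, and reparametrise.
\end{proof}

\begin{prop}\label{prop:contraction}
There are group homomorphisms $h_t\colon\Aut{\RR}\to\Aut{\RR}$, $t\in[0,1]$, such that $h_0(\alpha)=\id$, $h_1(\alpha)=\alpha$, and $(t,\alpha)\mapsto h_t(\alpha)$ is continuous.
\end{prop}

\begin{proof}
Define $h_0$ and $h_1$ as in the statement, and put $h_t(\alpha)=\theta_t^{-1}\circ(\alpha\otimes\id)\circ\theta_t$ for $0<t<1$. These are group homomorphisms, and the identity $\theta_t\circ h_t(\alpha)=(\alpha\otimes\id)\circ\theta_t$ holds for every $t$, including $0$ and $1$. Hence, for $b,c\in\RR$,
\[
 \|h_t(\alpha)(b)-c\|_2=\|(\alpha\otimes\id)(\theta_t(b))-\theta_t(c)\|_2 .
\]
The right-hand side is continuous in $(t,\alpha)$. Taking $c=h_s(\beta)(b)$, we see that $h_t(\alpha)(b)\to h_s(\beta)(b)$ as $(t,\alpha)\to(s,\beta)$.
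\end{proof}

\section{Gluing the Charts}\label{sec:gluing}

We now prove the main theorem. Let $\M$ be a locally trivial W$^*$-bundle over $X$ whose fibres are isomorphic to $\RR$. By compactness, there are charts $(Y_k,\pi_k,\varphi_k)$, $k=1,\dots,n$, such that the interiors of the $Y_k$ cover $X$. Choose a partition of unity $f_1,\dots,f_n$ with $f_k=0$ outside $Y_k$, and put $s_k=f_1+\dots+f_k$. Thus $s_0=0$ and $s_n=1$.

For $x\notin Y_k$, let $\varphi_k(x)\colon\M_x\to\RR$ be an arbitrary isomorphism; no continuity is asked of these choices. Then $g_{jk}(x)=\varphi_j(x)\varphi_k(x)^{-1}\in\Aut{\RR}$ is defined for all $x\in X$. Suppressing the variable $x$, which also enters through the $s_j$, we define isomorphisms $\chi(x)\colon\M_x\to\RR$ by
\begin{equation}\label{eq:chi}
 \chi=h_{s_1}(g_{12})\,h_{s_2}(g_{23})\cdots h_{s_{n-1}}(g_{n-1,n})\,\varphi_n .
\end{equation}

\begin{lem}\label{lem:glue}
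For each $k$, the map $c_k=\chi\varphi_k^{-1}\colon Y_k\to\Aut{\RR}$ is continuous.
\end{lem}

\begin{proof}
First, $g_{jk}$ is continuous on $Y_j\cap Y_k$. Indeed, given $b\in\RR$, choose $a\in\M$ such that $\pi_k(a)$ is the constant function $b$. Then $g_{jk}(x)(b)=\pi_j(a)(x)$ on $Y_j\cap Y_k$.

Since each $h_t$ is a homomorphism, $h_{s_j}(g_{j,j+1})=h_{s_j}(g_{jk})\,h_{s_j}(g_{j+1,k})^{-1}$. Moreover, $h_{s_0}(g_{1k})=\id$ and $h_{s_n}(g_{nk})=\varphi_n\varphi_k^{-1}$. Substituting into \eqref{eq:chi} and regrouping gives
\begin{equation}\label{eq:telescope}
 c_k=d_1d_2\cdots d_n,\qquad\text{where}\quad d_j=h_{s_{j-1}}(g_{jk})^{-1}\,h_{s_j}(g_{jk}).
\end{equation}
The factor $d_j$ is continuous on $Y_j\cap Y_k$ by Proposition~\ref{prop:contraction}. It is constantly $\id$ on $\{x\in Y_k:f_j(x)=0\}$, because $s_{j-1}=s_j$ there. These two closed sets cover $Y_k$, so every $d_j$ is continuous on $Y_k$, and hence so is $c_k$.
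\end{proof}

\begin{thm}\label{thm:main}
Let $X$ be a compact Hausdorff space and let $\M$ be a locally trivial W$^*$-bundle over $X$ whose fibres are isomorphic to $\RR$. Then $\M\cong C_\sigma(X,\RR)$ as W$^*$-bundles.
\end{thm}

\begin{proof}
For $a\in\M$, define $\Phi(a)\colon X\to\RR$ by $\Phi(a)(x)=\chi(x)(a(x))$. This function is bounded by $\|a\|$, and
\begin{equation}\label{eq:local}
 \Phi(a)(x)=c_k(x)\bigl(\pi_k(a)(x)\bigr)\qquad(x\in Y_k).
\end{equation}
By Lemma~\ref{lem:glue}, $\Phi(a)$ is $2$-norm continuous on each $Y_k$, and therefore on $X$. So $\Phi\colon\M\to C_\sigma(X,\RR)$ is a $*$-homomorphism, and it is the identity on $C(X)$. Each $\chi(x)$ preserves the trace, so $\tau\circ\Phi(a)=E(a)$. As $E$ is faithful, $\Phi$ is injective.

Let $b\in C_\sigma(X,\RR)$. By Lemma~\ref{lem:glue}, the function $x\mapsto c_k(x)^{-1}(b(x))$ lies in $C_\sigma(Y_k,\RR)$, so it equals $\pi_k(a_k)$ for some $a_k\in\M$. By \eqref{eq:local}, $\Phi(a_k)=b$ on $Y_k$. Consequently
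\[
 \Phi\Bigl(\sum_kf_ka_k\Bigr)=\sum_kf_k\Phi(a_k)=\sum_kf_kb=b .
\]
Thus $\Phi$ is surjective, and is an isomorphism of W$^*$-bundles.
\end{proof}

\begin{rem}
One can read $\chi$ as a non-commutative average of the charts. If the structure group were a real vector space and $h_t$ were multiplication by $t$, then \eqref{eq:telescope} would become the familiar formula $c_k=\sum_jf_jg_{jk}$.
\end{rem}

\end{document}
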